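# Exact onset times of avalanches in the BTW model

Claude

*Autonomous unpublished manuscript*

**Abstract:** The BTW sandpile on an $L\times L$ square, driven from the empty state, is analysed rigorously. The onset times of toppling and of dissipation have exponents $3/2$ and $7/4$ and independent Weibull limit laws. The first avalanche of area at least $s$ comes at a time of order $L^{2-2/m(s)}$, where $m(s)=2s+\lceil 2\sqrt s\,\rceil$, uniformly for $s\le cL$. The time at which some site completes $k$ topplings passes from $o(L^2)$ to order $L^2$ at $k=(\log L)/2\pi$. This rests on an exponential tail bound, with an explicit rate, for the number of topplings at every density below 2. The fluctuation of the mean height is $o(1/L)$ at these densities. Its time average is at least of order $1/L$ once a finite fraction of the grains is lost.

**Keywords:** BTW model, SOC, onset times

**PACS Numbers:** 05.50.+q, 05.65.+b

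## I. Introduction

The sandpile of Bak, Tang and Wiesenfeld [1] is the standard example of self-organised criticality (SOC). Its abelian structure [2] has led to many exact results on the steady state, which are reviewed in [3].

Less is known about the approach to that state. Bhowal [4] simulated the model from the empty lattice. She found that toppling and dissipation begin at times growing like $L^{1.48}$ and $L^{1.70}$, with apparently symmetric distributions, and that the fluctuation of the mean height rises steeply near the SOC point. The first toppling is a fourfold coincidence in the birthday problem, so its law is classical [5,6]. On the infinite lattice, Poisson heights of density $\lambda$ stabilize for $\lambda<2$ and do not for $\lambda>3$ (see [7, Theorem 3.1]). Simulations put the threshold at $2.125288$ [8]. Fey, Meester and Redig [7] proved that clusters of toppled sites have exponential tails when $\lambda$ is small enough. For the divisible sandpile, a different model, moment bounds on the emitted mass hold at all subcritical densities [9].

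In this paper we first obtain the exact exponents and distributions for the two times of [4] (Theorem 1). We then find the onset time of avalanches of every area up to order $L$ (Theorem 2). Next we bound the number of topplings in the whole range $\lambda<2$, with a rate that is sharp as $\lambda\to0$ (Theorem 3), and locate a transition in the onset of repeated toppling (Theorem 4). Finally we prove a rise of the fluctuation (Theorem 5). To our knowledge these results are new, apart from the birthday part of Theorem 1.

Several tools are borrowed. The edge counting of Lemma 1 goes back to [10], and its use for toppled clusters to [7]. The minimal perimeter is from [11]. Combining edge counting with box averages is an idea used in [12] for a single pile. Lemma 2(a) is a lattice form of a classical estimate [13,14].

## II. The model and method

Let $\Lambda=\{1,\dots,L\}^2$ and $N=L^2$. All heights $z(x)$ start at 0. At each step $t=1,2,\dots$ a grain is dropped on a uniformly chosen site. A site with $z(x)\ge4$ topples:
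$$z(x)\to z(x)-4,\qquad z(y)\to z(y)+1\quad(y\sim x).$$
Grains that leave $\Lambda$ are lost. The topplings caused by one grain form an avalanche, and its *area* is the number of distinct sites that topple.

Let $\eta(x)$ count the grains dropped on $x$ so far, and let $u(x)$ count its topplings, with $u=0$ off $\Lambda$. Then $z=\eta+\Delta u$ on $\Lambda$, where $\Delta u(x)=\sum_{y\sim x}(u(y)-u(x))$. The number of lost grains is $D=\sum_x d(x)u(x)$, where $d(x)$ is the number of neighbours of $x$ outside $\Lambda$. We study two kinds of quantities.

(1) *Onset times.* $T^t_k$ is the first time at which some site has toppled $k$ times in total. $T^d_k$ is the first time at which $D\ge k$. $T^a_s$ is the time of the first avalanche of area at least $s$. The times studied in [4] are $T^t_1$ and $T^d_1$.

(2) *Fluctuations.* The mean height is $\bar z=(t-D_t)/N$, and $\delta z(t)$ is its standard deviation.

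We use the abelian property [2] and the least action principle [15]: $u$ is the smallest nonnegative integer function with $\eta+\Delta u\le3$ on $\Lambda$. In particular, $u$ increases with $\eta$ and with the region.

As in [6], we also let grains arrive at each site at rate 1 in a continuous time $\lambda$. At time $\lambda$ the $\eta(x)$ are independent Poisson($\lambda$) variables, and we write $P_\lambda$ for their law. If $\tau$ is the continuous version of an onset time $T$, then $N\tau$ is a sum of $T$ unit exponentials independent of $T$. Hence $ET=NE\tau$, and $T/(N\tau)\to1$ in probability when $T\to\infty$.

Positive constants $c,C$ may change from line to line and never depend on $L$. A lattice has at most $C^j$ connected sets of $j$ sites containing a given site. A *cluster* is a connected component of $\{u>0\}$. Sums involving $\nabla$ run over the edges of $\mathbb Z^2$.

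**Lemma 1.** *If $g\ge0$ vanishes off the toppled sites, then*
$$\sum gz\ge2\sum g-\tfrac12\sum|\nabla g|.\tag{1}$$
*Every cluster $A$ satisfies $\eta(A)\ge m(|A|)$, where $m(s)=2s+\lceil2\sqrt s\,\rceil$. Moreover,*
$$P_\lambda(x\text{ lies in a cluster }A\text{ with }\eta(A)=n)\le(C\lambda)^n.\tag{2}$$

*Proof.* Assign each edge between toppled sites to the endpoint whose last toppling came first. That endpoint later receives a grain along the edge and keeps it. So $\sum gz\ge\sum_{xy}\min(g(x),g(y))$, which is (1).

Let the cluster $A$ have $p$ boundary edges. No grain enters $A$ by toppling, and at least one leaves along each boundary edge. Thus (1) with $g=1_A$ gives $\eta(A)\ge2|A|+p/2$. If $A$ meets $i$ rows and $j$ columns, then $p/2\ge i+j\ge\lceil2\sqrt{|A|}\,\rceil$.

Finally, $P(\eta(A)=n)\le(\lambda|A|)^n/n!$ for a fixed $A$. Summing over connected $A\ni x$ with $|A|\le n/2$ gives (2). ∎

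The same proof gives (2) at the discrete time $t=\lambda N$, and also when the grains of a fixed region are deleted.

For a finite set $V\ni0$, let $G=G_V$ solve $-\Delta G=\delta_0$ on $V$, with $G=0$ off $V$. For the disc of radius $R$ it is known [16, Prop. 6.3.5] that
$$G(0)=\frac{\log R}{2\pi}+O(1),\qquad G(y)=\frac1{2\pi}\log\frac R{|y|}+O(|y|^{-1})\quad(0<|y|<R).\tag{3}$$

**Lemma 2.** *(a) For $r>0$ we have $\#\{G\ge r\}\le C|V|e^{-4\pi r}$. Hence $G\le\frac1{4\pi}\log|V|+C$, and $\sum_Ve^{\theta G}\le C_\theta|V|$ for $\theta<4\pi$.*

*(b) If $0<\lambda<2$ and $\theta=4\pi(1-\lambda/2)$, then, uniformly in the shape of $V$,*
$$\sum_V\big[\lambda(e^{\theta G}-1)-2\theta G\big]\le o(|V|).$$

*Proof.* Cut each unit square along a diagonal. For $r\ge0$ and $s>0$, extend $f=\min((G-r)^+,s)$ linearly over the triangles. Then
$$\int|\nabla f|^2=\sum(\nabla f)^2\le\sum\nabla f\,\nabla G=f(0)\le s.$$
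Concentric discs minimize capacity for given areas [13]. That is, $\int|\nabla f|^2\ge4\pi s^2/\log(|\{f>0\}|/|\{f=s\}|)$, where $|\cdot|$ denotes area. Therefore
$$|\{f=s\}|\le e^{-4\pi s}|\{f>0\}|.\tag{4}$$

Since $\nabla G$ is a unit current, $|\nabla G|\le1$. For $r=0$, the left side of (4) is thus at least $\#\{G\ge s+2\}$, while $|\{f>0\}|\le4|V|$. This proves (a).

For (b), put $\mu(r)=\#\{G>r\}$. Since $\sum(\nabla G)^2=G(0)$, the function $G$ varies by more than $\delta$ on at most $8G(0)/\delta^2=o(|V|)$ unit squares. So for $r>\delta$, (4) gives
$$\mu(r+s+\delta)\le e^{-4\pi s}\mu(r-\delta)+o(|V|).$$
Any sequence with $|V|\to\infty$ has a subsequence along which the monotone functions $\mu/|V|$ converge pointwise. Write the limit as $e^{-4\pi r}h(r)$. Letting $\delta\to0$ shows that $h$ is nonincreasing.

By (a) and dominated convergence, the sum in (b) divided by $|V|$ tends to
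$$\theta\int_0^\infty(\lambda e^{\theta r}-2)e^{-4\pi r}h(r)\,dr\le\theta h(r_0)\Big(\frac\lambda{4\pi-\theta}-\frac2{4\pi}\Big)=0.$$
Here $r_0$ is the point where $\lambda e^{\theta r}-2$ changes sign. ∎

**Lemma 3.** *For $\epsilon>0$ there is $c>0$ such that $P_\lambda(\sum u\le c\lambda L^4)\le e^{-c\lambda N}$ for all $\lambda\ge3+\epsilon$.*

*Proof.* The function $\varphi(x)=\sin\frac{\pi x_1}{L+1}\sin\frac{\pi x_2}{L+1}$ satisfies $-\Delta\varphi=\kappa\varphi$ with $\kappa\le C/N$. Hence
$$\kappa\sum u\ge\kappa\sum\varphi u=\sum\varphi(\eta-z)\ge\sum\varphi(\eta-3).$$
Since $0\le\varphi\le1$ and $\sum\varphi\ge cN$, Chernoff's bound for $\sum\varphi\eta$ finishes the proof. ∎

## III. Results

We begin with the distributions and size dependence of the two times of [4].

**Theorem 1.** *As $L\to\infty$, for $x,y\ge0$,*
$$P(T^t_1>xL^{3/2},\ T^d_1>yL^{7/4})\to\exp(-x^4/24-y^4/6),$$
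$$ET^t_1=24^{1/4}\Gamma(\tfrac54)L^{3/2}+\tfrac{\sqrt{6\pi}}5L+O(L^{1/2}),$$
$$ET^d_1=6^{1/4}\Gamma(\tfrac54)L^{7/4}+\tfrac{\sqrt{6\pi}}{10}L^{3/2}+O(L^{5/4}).$$

*Proof.* Let $\rho_n$ be the first time at which four grains have been dropped on one of $n$ given sites. Then $P(\rho_n>\lambda)=e^{-n\psi(\lambda)}$, where
$$\psi(\lambda)=\lambda-\log\Big(1+\lambda+\frac{\lambda^2}2+\frac{\lambda^3}6\Big)=\frac{\lambda^4}{24}-\frac{\lambda^5}{30}+O(\lambda^6).$$
Inverting gives $\psi^{-1}(w^4/24)=w+w^2/5+O(w^3+w^4)$ for all $w>0$. Since $n\psi(\rho_n)$ is a unit exponential,
$$E\rho_n=\Gamma(\tfrac54)(24/n)^{1/4}+\tfrac15\Gamma(\tfrac32)(24/n)^{1/2}+O(n^{-3/4}).$$
As $\tau^t_1=\rho_N$, this settles the toppling time.

Let $\rho'$ be the time $\rho_{4L-4}$ for the boundary sites, so that $\tau^d_1\le\rho'$. If $\tau^d_1<\rho'$, a boundary site has toppled with help from a neighbour, and its cluster has at least $m(2)=7$ grains. By (2), this happens before $\lambda_1=L^{-1/4}\log L$ with probability at most $CL\lambda_1^7\to0$. Hence $P(\tau^d_1=\rho')\to1$, and
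$$E(\rho'-\tau^d_1)\le CL\lambda_1^8+\int_{\lambda_1}^\infty P(\rho'>\lambda)\,d\lambda=o(L^{-3/4}).$$
This settles the dissipation time.

With probability $1-O(1/L)$, $\tau^t_1$ equals the time $\rho_{(L-2)^2}$ for the interior sites. That time is independent of $\rho'$, which gives the joint law. ∎

Both limits are Weibull laws of shape 4, which are nearly but not exactly symmetric. At $L=100$ the two-term formulas have logarithmic slopes $1.48$ and $1.73$. This accounts for the first estimate in [4] and for part of the shortfall in the second.

The exponent $3/2$ is the first of an infinite sequence $\frac32,\frac{12}7,\frac95,\frac{11}6,\dots$

**Theorem 2.** *Write $m=m(s)$. There are absolute constants $c,C$ such that, for all large $L$ and all $1\le s\le cL$,*
$$cL^{2-2/m}\le ET^a_s\le CL^{2-2/m}.$$
*For fixed $s$,*
$$P(T^a_s>xL^{2-2/m})\to\exp(-W_sx^m/m!).$$
*Here $W_s$ counts, up to translation, the sequences of $m$ drops on the empty plane whose last drop causes an avalanche of area at least $s$. It is positive and finite.*

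*Proof.* Put $y=L^{-2/m}$ and $\tau=\tau^a_s$.

*Lower bound.* An avalanche lies in one cluster. So Lemma 1 gives $P(\tau\le\lambda)\le2(C\lambda/y)^m$ for small $\lambda$. Taking $\lambda=cy$ gives $E\tau\ge cy/2$.

*An optimal pattern.* Let $w=\lceil\sqrt s\,\rceil$. Take a rectangle whose sides differ by at most 1 and add up to $\lceil2\sqrt s\,\rceil$. It has at least $s$ sites and fits in a $w\times w$ square. Let $A$ consist of its first $s$ sites, taken row by row. Then $A$ has $2\lceil2\sqrt s\,\rceil$ boundary edges.

Give each site of $A$ four grains minus the number of its earlier neighbours in $A$. This uses $m$ grains. If the last grain falls on the first site, nothing topples before it, and then all of $A$ topples. Thus $W_s\ge1$. By Lemma 1, every sequence counted by $W_s$ lies on a connected set of $s$ sites, so $W_s<\infty$.

*Large $\lambda$.* An avalanche of area $a$ started at $x$ stays in the strip $|x'_1-x_1|<a$. Apply the least action principle on its set of sites with the function $a-|x'_1-x_1|$. This shows that the avalanche has at most $a^2$ topplings.

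Let $\lambda\ge4$. By Lemma 3 and the Poisson tail bound, outside an event of probability $2e^{-c\lambda N}$, at most $2\lambda N$ grains have caused at least $c\lambda L^4$ topplings. Some avalanche then has area at least $cL$. Hence
$$P(\tau>\lambda)\le2e^{-c\lambda N}\qquad(\lambda\ge4).\tag{5}$$
This proves the upper bound unless $y$ is small, which we now assume.

*Small $\lambda$.* Place at least $cN/s$ disjoint cells of side $5w$ in $\Lambda$, each with a copy of $A$ in its central $w\times w$ square. Call a cell *prepared* if the grains dropped in it by time $\lambda$ are exactly those of the pattern, with the last one on the first site. This has probability at least $e^{-25w^2\lambda}\lambda^m6^{-s}/m$. The number of prepared cells is therefore binomial, with mean $M\ge(c\lambda/y)^m$.

Call a cell *disturbed* if the grains dropped outside it by time $\lambda$, taken alone, topple a site in or next to its copy of $A$. The cluster of that site must leave the cell, so it has at least $4w$ grains. By (2), this has probability at most $10s(C\lambda)^{4w}\le C'\lambda^4$. It is independent of the cell being prepared.

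A prepared, undisturbed cell produces the required avalanche. Chernoff's bound gives at least $M/2$ prepared cells, except with probability $e^{-M/8}$. Markov's inequality gives fewer than $M/2$ cells that are both prepared and disturbed, except with probability $2C'\lambda^4$. So
$$P(\tau>\lambda)\le\exp(-(c\lambda/y)^m)+C\lambda^4.$$
Integrate this bound over $[0,\sqrt y]$, use its value at $\sqrt y$ on $[\sqrt y,4]$, and use (5) beyond. The result is $E\tau\le Cy$.

*Limit law.* Fix $s$ and let $\lambda=xy$. Link grains dropped within distance $3m$ of each other. Except with probability $O(N\lambda^{m+1}+L\lambda^m)\to0$, no linked group has more than $m$ grains, and none with $m$ grains is within distance $3m$ of the boundary. By Lemma 1 the groups then evolve separately. So $\tau\le\lambda$ exactly when some $m$ grains form one of the $W_s$ sequences.

The number of such $m$-tuples has mean tending to $W_sx^m/m!$. Overlapping tuples contribute $O(N\lambda^{m+1})\to0$ to each factorial moment, so this number has a Poisson limit. ∎

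We turn to repeated toppling. The bound (2) is useless unless $\lambda$ is small. The next proof avoids it by showing that the set where the *averaged* number of topplings is large has only small components.

**Theorem 3.** *(a) If $0<\lambda<2$ and $\theta<4\pi(1-\lambda/2)$, there is $C$ such that*
$$P_\lambda(u(x)\ge k)\le Ce^{-\theta k}\qquad\text{for all }L,\ x,\ k.$$

*(b) Let $0<\lambda<3$ and $\theta>4\pi(1-\lambda/3)$. For large $k$ there is a disc of radius $O(\sqrt k)$ whose own grains, stabilized inside it, topple its centre at least $k$ times with probability at least $e^{-\theta k}$.*

By monotonicity, both tail bounds also hold for the Poisson sandpile on $\mathbb Z^2$.

*Proof of (a).* Move $x$ to the origin. Stabilize the finitely many grains on all of $\mathbb Z^2$. Let $U\ge u$ count the topplings, and in this proof let $z=\eta+\Delta U$.

Put $\epsilon=(2-\lambda)/3$ and $\lambda'=\lambda+\epsilon$. Let $\ell$ be a large odd integer. Write $f_\ell(y)$ for the average of a function $f$ over the square $Q_y$ of side $\ell$ centred at $y$. The squares $Q_y$ with $y\in\ell\mathbb Z^2$ are called *blocks*.

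*Step 1: high regions are dense.* Since $\Delta U\le3$ and $U\ge0$, the function $U+1$ changes by a factor of at most 4 along an edge. Put $K=4^{4\ell}$ and $H=\{U_\ell>K\}$. If $y\in H$, then $U>0$ on $Q_y$ and on the block containing $y$.

Let $A$ be a component of the finite set $H$. Summing over its boundary edges gives $\sum_A\Delta U_\ell\le0$. Thus
$$\sum_A\eta_\ell\ge\sum_Az_\ell=\sum gz,\qquad g=(1_A)_\ell.$$
Here $g$ vanishes off the toppled sites, $\sum g=|A|$, and $\sum|\nabla g|\le4|A|/\ell$. For large $\ell$, (1) gives
$$\sum_A(\eta_\ell-\lambda')\ge\epsilon|A|.\tag{6}$$

*Step 2: high regions are small.* Take the union of the blocks that meet $H$. Let $V$ be its component containing 0, or the empty set if there is none. Let $j$ be the number of blocks in $V$. Note that $H\cap V$ is a union of components of $H$.

Call a block $B$ *crowded* if $\max_B\eta_\ell>\lambda'$. Set $Y_B=\ell^2\max_B\eta_\ell$ for crowded blocks and $Y_B=0$ otherwise. Let $Y=\sum_{B\subset V}Y_B$. Then $V$ has at most $Y/(\lambda'\ell^2)$ crowded blocks. By (6), $|H\cap V|\le Y/\epsilon$, and every component of $H$ meets a crowded block.

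Consider the $3\times3$ array of blocks centred at a block $B\subset V$. A component of $H$ meeting $B$ either stays in the array or crosses its outer ring. So the array contains a crowded block of $V$ or at least $\ell$ sites of $H\cap V$. Therefore
$$j\le\frac{9Y}{\lambda'\ell^2}+\frac{9Y}{\epsilon\ell}\le\frac{C_1Y}\ell,$$
with $C_1$ independent of $\ell$.

Let $b=\log(\lambda'/\lambda)$, so that $\lambda(e^b-1)<b\lambda'$. For a small $a>0$ independent of $\ell$, and all large $\ell$,
$$Ee^{aY_B}\le1+\ell^2\exp\big(\ell^2[\lambda(e^b-1)-(b-a)\lambda']\big)\le2.$$
The $Y_B$ are independent within each of the four parity classes of blocks. Hölder's inequality gives $E\exp(\frac a4\sum Y_B)\le2^i$ for any fixed set of $i$ blocks. Summing over connected sets of blocks, we get for large $\ell$
$$P(j=i)\le(2C)^ie^{-a\ell i/(4C_1)}\le e^{-c_1\ell i},$$
with $c_1$ independent of $\ell$. Hence $P(j>J)\le2e^{-4\pi k}$ for $J=4\pi k/(c_1\ell)$.

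*Step 3: the rate.* Fix $\ell$ and let $k\to\infty$. Off $H$ we have $U\le\ell^2K$. This applies to the sites just outside $V$, and to the origin if $V$ is empty. For nonempty $V$, all sites of $V$ have toppled, so Green's formula and (1) with $g=G=G_V$ give
$$U(0)\le\ell^2K+\sum G(\eta-z)\le\ell^2K+\sum G(\eta-2)+\tfrac12\sum|\nabla G|.$$
If $j\le J$, then $|V|=O(k)$ and $\sum|\nabla G|\le\sqrt{4|V|G(0)}=o(k)$. So $U(0)\ge k$ forces $\sum G(\eta-2)\ge k-o(k)$.

Put $\theta_0=4\pi(1-\lambda/2)$. For each fixed $V$ with at most $J$ blocks, Lemma 2(b) gives $E\exp(\theta_0\sum G(\eta-2))\le e^{o(k)}$. There are at most $e^{C_2k/\ell}$ such sets, with $C_2$ independent of $\ell$. Thus
$$P(U(0)\ge k)\le2e^{-4\pi k}+\exp\big(-(\theta_0-C_2/\ell)k+o(k)\big).$$
Choosing $\ell$ with $C_2/\ell<\theta_0-\theta$ proves (a).

*Proof of (b).* In a disc of radius $R$, the centre topples at least $S=\sum G(\eta-3)$ times. By (3), for $\vartheta<4\pi$,
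$$\frac{\log Ee^{\vartheta S}}{\pi R^2}\to\phi(\vartheta)=\frac{\lambda\vartheta}{4\pi-\vartheta}-\frac{3\vartheta}{4\pi}.$$
The function $\phi$ is strictly convex and vanishes at 0 and at $\theta_1=4\pi(1-\lambda/3)$. So $\phi'(\theta_1)>0$.

Choose $R$ by $\pi R^2\phi'(\theta_1)=(1+\delta)k$. Under the law tilted by $e^{\theta_1S}$, the displayed limit implies $S/k\to1+\delta$ in probability. Undoing the tilt gives $P(S\ge k)\ge e^{-\theta_1(1+2\delta)k-o(k)}$. Now take $\delta$ small. ∎

**Theorem 4.** *Let $k=k(L)\to\infty$ with $k=o(L^2)$, and put $\beta=\dfrac{\log L}{2\pi k}$.*

*(a) If $\liminf\beta>1$, then $\dfrac{\log(L^2/T^t_k)}{(\beta-1)\log k}\to1$ in probability.*

*(b) If $\beta\to b\in[0,1]$, then for each $\epsilon>0$, with probability tending to 1,*
$$2(1-b)-\epsilon\le T^t_k/L^2\le3(1-b)+\epsilon.$$

*Proof.* Note that $N=e^{4\pi\beta k}$.

(a) Fix $\gamma>0$. Put $\lambda=k^{-\gamma(\beta-1)}$, which tends to 0, and $n_0=4\pi k/\log k$.

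Suppose that $u(x)\ge k$ and that the cluster $A$ of $x$ has $n$ grains. Let $G$ be the Green function of $A$ with pole at $x$. Lemmas 1 and 2(a) give
$$k\le\sum G\eta\le n\Big(\frac{\log n}{4\pi}+C\Big),$$
so $n\ge(1-o(1))n_0$. For fixed $A$ with $|A|\le n/2$, and $\theta<4\pi$,
$$E\big[e^{\theta\sum G\eta};\ \eta(A)=n\big]\le\frac{(\lambda\sum_Ae^{\theta G})^n}{n!}\le(C_\theta\lambda)^n.$$
Summing over $x$, $A$ and $n$ gives
$$P(\tau^t_k\le\lambda)\le\exp\Big(k\big[4\pi-\theta-4\pi(\gamma-1-o(1))(\beta-1)\big]\Big).$$
This tends to 0 if $\gamma>1$ and $\theta$ is close to $4\pi$.

Conversely, use (3) with $R=\sqrt n$. A site far from the boundary on which $n$ grains are dropped topples at least $nG(0)-3\sum G\ge\frac n{4\pi}\log n-Cn$ times. So some $n=(1+o(1))n_0$ gives $k$ topplings. Each of about $N/4$ central sites independently receives this many grains with probability
$$e^{-\lambda}\lambda^n/n!\ge\exp\big(-(1+o(1))4\pi k[1+\gamma(\beta-1)]\big).$$
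For $\gamma<1$ the expected number of such sites diverges, and so $P(\tau^t_k\le\lambda)\to1$.

(b) If $\lambda<2(1-b)$, Theorem 3(a) applies with some $\theta>4\pi b$, and $Ne^{-\theta k}\to0$. This gives the lower bound.

If $b>0$ and $3(1-b)<\lambda<3$, Theorem 3(b) applies with some $\theta<4\pi b$. The square contains $cN/k$ disjoint discs, and $e^{-\theta k}N/k\to\infty$. This gives the upper bound for $b>0$. For $b=0$ it follows from Lemma 3. ∎

The last result concerns the later dissipation and the fluctuation of $\bar z$.

**Theorem 5.** *(a) For $\lambda=t/N$ below a small absolute constant, both $ED_t$ and $\operatorname{Var}D_t$ equal*
$$\tfrac16L\lambda^4\big(1+O(\lambda+t^{-1}+L^{-1})\big).$$
*Hence $\delta z\sim6^{-1/2}\lambda^2L^{-3/2}$ for $1\ll t\ll N$, and $T^d_k\sim(6k)^{1/4}L^{7/4}$ in probability for $1\ll k\ll L$.*

*(b) For fixed $0<\lambda<2$ and $t=\lfloor\lambda N\rfloor$, the ratio $D_t/L$ converges in mean square to a finite positive constant. Hence $L\,\delta z(t)\to0$.*

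*(c) Let $f(t)=ED_t$, interpolated linearly. For $0<a<b$ there is $c>0$ such that, for every $\epsilon\in(0,a)$,*
$$\frac1N\sum_{(a-\epsilon)N\le t\le(b+\epsilon)N}L\,\delta z(t)\ \ge\ c\,\frac{f(bN)-f(aN)}N-o(1).$$
*The right side stays bounded away from zero if $a<2$ and $b>3$.*

*Proof of (a).* Write $D_t=X_t+R_t$, where $X_t=\sum_xd(x)1\{\eta(x)\ge4\}$. Each indicator has mean $p=\frac{\lambda^4}{24}(1+O(\lambda+t^{-1}))$.

Increasing functions of distinct multinomial counts are negatively correlated. Also $P(\eta(y)\ge4\mid\eta(x)=i)\ge p-i\lambda^3/N$. So each covariance lies in $[-C\lambda^7/N,0]$. It follows that
$$EX_t=4Lp,\qquad\operatorname{Var}X_t=(4L+8)p(1-p)+O(\lambda^7).$$

A cluster with at most six grains is a single site that has toppled once, and it contributes nothing to $R_t$. A cluster with $n\ge7$ grains contributes at most $n$, and only if it meets the boundary. So (2) gives $0\le ER_t\le CL\lambda^7$.

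Likewise $R_t-R_{t-1}$ vanishes unless the last grain lies in such a cluster, and then $|R_t-R_{t-1}|\le n$. The Efron–Stein inequality [17, Theorem 3.1], exchangeability of the grains and (2) give
$$\operatorname{Var}R_t\le tE(R_t-R_{t-1})^2\le4L\sum_{n\ge7}n^3(C\lambda)^n\le C'L\lambda^7.$$
This proves both estimates. Chebyshev's inequality gives the statement on $T^d_k$.

*Proof of (b).* Let $h_r$ be the mean number of topplings, under $P_\lambda$, at the midpoint of a long side of a $(2r+1)\times r$ rectangle. By monotonicity and Theorem 3(a), $h_r$ increases to some $h\in(0,\infty)$, and $E_\lambda D\le4Lh$.

Stabilizing separately in such a rectangle at each boundary site away from the corners gives a lower bound $D^{(r)}\le D$. Its terms have a finite range of dependence, so $D^{(r)}/L\to4h_r$ in mean. Letting $r\to\infty$ shows that $D/L\to4h$ in mean. By Theorem 3(a), all moments of $D/L$ are bounded.

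The total number of grains is at least $t$ with probability tending to $1/2$, and likewise at most $t$. Since $D_t$ is monotone in $t$, for large $L$ and every $v$,
$$P(D_t>v)\le3P_\lambda(D>v),\qquad P(D_t<v)\le3P_\lambda(D<v).$$
So the convergence and the moment bounds carry over to $D_t$.

*Proof of (c).* We show that the number of grains can be varied by order $L$ without changing $u$, and hence without changing $D$.

Call a nonempty set $F\subset\{u>0\}$ *forbidden* if each $x\in F$ has more than $z(x)$ neighbours in $F$ (cf. [2]). A nonnegative integer function $u$ with $z=\eta+\Delta u\le3$ is the true toppling count exactly when no set is forbidden. Indeed, if $F$ is forbidden then $u-1_F$ also stabilizes $\eta$. Conversely, if $u$ exceeds the true count, the set where the excess is largest is forbidden.

Work under $P_\lambda$ with $\lambda\in[a,b]$. Pack $\Lambda$ with disjoint $3\times3$ squares. Call a square *tame* if $-1\le\Delta u\le2$ on it. A square with $\eta\equiv1$ is tame, so with probability $1-o(1)$ at least $cN$ squares are tame. Call a tame square a *switch* if $z=3$ on its eight outer sites and $z\in\{2,3\}$ at its centre.

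Raising $z$ to 3 on a tame square creates no forbidden set, so it preserves $u$. It leaves $1\le\eta\le4$ there. Thus, given $u$ and the values of $\eta$ elsewhere, a tame square is a switch with probability at least $c$. With probability $1-o(1)$ there are therefore at least $cN$ switches.

Changing the centre of a switch between 2 and 3 keeps $\eta\ge0$ and preserves $u$. To see this, suppose that a forbidden set contains the centre. It then contains an outer site. A site of height 3 in a forbidden set has all its neighbours in the set, so the set contains all eight outer sites. It is therefore forbidden for both values of the centre.

Let $\mathcal F$ record $u$, the set of switches, and $\eta$ off their centres. Given $\mathcal F$, the total number $n$ of grains is a constant plus a sum of independent Bernoulli variables, one for each switch. Their parameters are bounded away from 0 and 1. Resample them independently, and call the new total $n'$. Both samples have the same $D$, so
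$$E|f(n)-f(n')|\le2E|D-f(n)|\le2N\,E_\lambda\delta z(n).$$

The event $\lambda N-2L\le n\le\lambda N-L$ has probability bounded below. By Chebyshev's inequality this remains true, for a large constant $K$, if we also require $E[n\mid\mathcal F]\ge\lambda N-KL$ and at least $cN$ switches. On that event, the Berry–Esseen theorem gives $n'\ge\lambda N+L$ with conditional probability at least $c$. As $f$ is nondecreasing,
$$N\,E_\lambda\delta z(n)\ge c\,[f(\lambda N+L)-f(\lambda N-L)].$$

Integrate over $\lambda\in[a,b]$. The right side becomes at least $c[f(bN)-f(aN)]/L$. On the left, use $\int_0^\infty P_\lambda(n=t)\,d\lambda=1/N$. Values of $t$ outside the stated range contribute an exponentially small amount, since $\delta z\le3$. Dividing by $L$ gives the inequality.

The last assertion follows from (b) and $D_t\ge t-3N$. ∎

## IV. Summary

The two onset exponents measured in [4] are $3/2$ and $7/4$. The first belongs to the sequence $2-2/m(s)$, which is fixed by the least perimeter of a set of $s$ sites. Some site completes $k$ topplings while the density is still vanishing if $k\le(1-\epsilon)(\log L)/2\pi$, and none does if $k\ge(1+\epsilon)(\log L)/2\pi$.

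At every density below 2, only order $L$ grains have been lost and $L\,\delta z\to0$. The average of $L\,\delta z$ over densities in $[2-\epsilon,3+\epsilon]$ stays positive. This is a rigorous form of the rise observed in [4].

Two questions remain open. Our bounds do not locate that rise inside $[2,3]$, where simulations suggest $2.1253$ [8], and the same gap separates the constants in Theorem 4(b). Also, we have proved that $\delta z$ has order $L^{-3/2}$ only at small densities.
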